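\documentclass[aps,pre,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\de}{\mathrm d}
\newcommand{\Gi}{\mathrm{Gi}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Non-perturbative Ginzburg criterion for the dynamical glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading critical fluctuations at the dynamical glass transition are generated by a cubic field theory in a random field. A one-loop analysis of this theory gives the Ginzburg criterion $\Gi\,\xi^{8-D}\ll1$, where $\xi$ is the correlation length and $\Gi$ the Ginzburg number. We replace this estimate by a sharp threshold, obtained without any loop expansion. For weak coupling and a sample of volume $V$, we prove that the random field equation has a stable glassy solution, with the Gaussian thermal correlation function, if $\Gi\,\xi^{8-D}\ln(V/\xi^D)$ is below a universal constant $c_D$, and that it has no solution above $c_D$. We find $c_2=1/3$ and $c_3=9/20$, and we express $c_D$ through a Sobolev constant for $4\le D\le7$. The key step is an exact identity, which shows that a dimensionally reduced instanton is the cheapest of all the fields that destroy the glass. Finally, in three dimensions we evaluate the fluctuation determinant in closed form and obtain, by steepest descent, the density of unstable regions including its prefactor.
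\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mode-Coupling Theory~\cite{Go09} and replicated liquid theory both predict a dynamical transition, at which the plateau of the density correlation becomes infinitely long and a correlation length $\xi$ diverges. In finite dimension $D$ fluctuations turn this singularity into a crossover, and they dominate close to the transition when $D<8$~\cite{BB07,FPRR11}. Franz, Parisi, Ricci-Tersenghi and Rizzo~\cite{FPRR11} showed that on the glass side the most divergent diagrams are generated by a stochastic equation of the Parisi-Sourlas type~\cite{PS79}, which describes a spinodal in a random field. Franz, Jacquin, Parisi, Urbani and Zamponi~\cite{FJPUZ13} expressed the couplings of this equation in terms of the interaction potential. From the one-loop correction to the mass they obtained a Ginzburg number $\Gi$ and the condition $\Gi\,\xi^{8-D}\ll1$ for the validity of the Gaussian theory.

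Later work has mostly concerned the dynamics. Rizzo~\cite{Ri14} extended the stochastic equation to time-dependent correlations, obtaining the Stochastic Beta Relaxation (SBR) equations. These were solved numerically in three dimensions~\cite{RV15}, derived from the microscopic dynamics together with a perturbative Ginzburg criterion~\cite{LJS25}, and recently compared with simulations of two- and three-dimensional liquids~\cite{LPJVR26}. It was recognized from the start that the static equation has no real solution in an infinite volume~\cite{FPRR11}, because rare regions are pushed to the liquid side of the transition, and that no finite order of the loop expansion detects this~\cite{Ri14}. Rare droplets also control the spinodal of the lattice random field Ising model~\cite{NBT16}. A small one-loop correction is therefore not sufficient for the Gaussian theory to hold.

The closest quantitative study of such rare regions is that of M\"uller and Silva~\cite{MS06}, on hysteresis in the three-dimensional random field $\varphi^4$ model. Assuming spherical symmetry, they observed that a solution of the pure field equation in dimension $D-2$ gives a marginally stable state at a stationary point of the disorder weight. They used it to estimate the field at which the first avalanche occurs in a finite sample. Our optimal field is the cubic version of their instanton. A stationary point, however, bounds the probability of an instability from one side only, and in their model a different instanton is in fact optimal at small applied field. The known non-perturbative derivations of dimensional reduction~\cite{DR} do not give the other side. They concern averages over the solutions of the stochastic equation, whereas we need the probability that there is no solution.

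Here we determine exactly where the Gaussian theory of~\cite{FJPUZ13} stops describing the stochastic equation at weak coupling. For a sample of volume $V$ the condition is
\beq\label{main}
\Gi\,\xi^{8-D}\,\ln\frac{V}{\xi^D}<c_D\ ,\qquad c_2=\frac13\ ,\qquad c_3=\frac9{20}\ .
\eeq
We prove both directions: below the threshold the Gaussian thermal correlation function is asymptotically exact, and above it the glassy solution does not exist. This requires showing that the reduced instanton is the global optimum, with no assumption of symmetry, and that no collective effect in an exponentially large sample destroys the glass earlier. We also compute the density of unstable regions in $D=3$ with its prefactor. To our knowledge these three results are new. (A Gaussian prefactor enters a numerical estimate in~\cite{MS06}, but no expression for it is given there.)

Section~\ref{sec:ill} illustrates the problem for a uniform field, and Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:opt} we find the cheapest random field for which the glassy solution disappears, and in Section~\ref{sec:ginz} we deduce the criterion. The arguments of these two sections are mathematical proofs about the stochastic equation. In Section~\ref{sec:3D} we compute the prefactor by the usual steepest descent method, without a rigorous bound on the remainder.

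\section{An illustration in the simpler case of a uniform random field}
\label{sec:ill}

It is useful to recall first what happens when spatial variations are ignored~\cite{FPRR11,Ri14}. In the units introduced in the next section, the shift $\phi$ of the order parameter in a box of side $L$ then obeys
\beq
\phi-\tfrac12\phi^2=h\ ,\qquad \overline{h^2}=\gamma/L^D\ ,
\eeq
where $h$ is a centered Gaussian variable and $\gamma$ is the coupling. The stable solution is $\phi=1-\sqrt{1-2h}$. Its expansion in powers of $h$ is the sum of tree diagrams, and averaging this sum term by term gives the loop expansion.

Two elementary facts go beyond that expansion. The left hand side never exceeds $1/2$, so there is no solution for $h>1/2$. Conversely, the tree series converges for $|h|\le1/2$. The cheapest dangerous field is therefore $h=1/2$, and the solution is lost with a probability of order $\exp[-L^D/(8\gamma)]$.

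One could try to treat a large sample as a collection of independent boxes, but the exponent would then depend on the arbitrary size of the boxes. With boxes of side $\xi$ it would be $1/(8\gamma)$, while we will find $96\pi/(5\gamma)$ in $D=3$. To obtain the correct value we need the analogs of the two facts above for fields of arbitrary shape, and a way to assemble local solutions into a global one.

\section{The random field equation and its solutions: definitions}
\label{sec:def}

In Sec.~\ref{sec:defA} we recall the effective equation and its relation to the Ginzburg number. In Sec.~\ref{sec:defB} we define the glassy solution and give a sufficient condition for its existence.

\subsection{The effective equation}
\label{sec:defA}

According to~\cite{FPRR11,FJPUZ13}, the leading diagrams of the replica field theory are generated by
\beq\label{phys}
(-\nabla^2+m^2)\varphi+\frac g2\varphi^2+h_0=0\ ,\qquad
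\overline{h_0(x)h_0(y)}=\Delta\,\delta(x-y)\ ,
\eeq
where $\varphi$ is the amplitude of the soft mode and $h_0$ is a centered Gaussian field. The mean field correlation length is $\xi=1/m=\xi_0\epsilon^{-1/4}$, with $\epsilon>0$ the distance from the mean field transition on the glass side. We measure lengths in units of $\xi$ and set $\varphi=-(m^2/g)\phi$. This gives
\beq\label{eq}
-\nabla^2\phi+U'(\phi)=h\ ,\qquad U(\phi)=\frac{\phi^2}2-\frac{\phi^3}6\ ,\qquad
\overline{h(x)h(y)}=\gamma\,\delta(x-y)\ ,
\eeq
with the single coupling $\gamma=g^2\Delta\,\xi^{8-D}$. The Ginzburg number of~\cite{FJPUZ13} is defined by
\beq\label{Gi}
\Gi\,\xi^{8-D}=\frac{\Gamma(4-D/2)}{4(4\pi)^{D/2}}\,\gamma\ .
\eeq
The right hand side equals $\gamma/(8\pi)$ in $D=2$ and $3\gamma/(128\pi)$ in $D=3$.

The same equation governs the plateau of SBR~\cite{Ri14,RV15}. A time-independent profile $q(x)$ of that theory obeys $\sigma+s(x)=-\alpha\nabla^2q+(1-\lambda)q^2$, where $\sigma$ is the separation parameter, $\lambda$ the exponent parameter, and $s$ a white noise of variance $\Delta\sigma^2$. The substitution $q=\sqrt{\sigma/(1-\lambda)}\,(1-\phi)$ gives Eq.~\eqref{eq} with
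\beq\label{SBR}
\xi^2=\frac{\alpha}{2\sqrt{(1-\lambda)\sigma}}\ ,\qquad \gamma=\frac{\Delta\sigma^2}{4\sigma^2\xi^D}\ .
\eeq

A finite sample is a periodic cube of side $L$, with $L^D=V/\xi^D$. We write $h=\sqrt\gamma\,K*\eta$, where $\eta$ is a unit white noise. For $D=2,3$ no cutoff is needed and we take $K=\delta$. For $4\le D\le7$ we take $K$ smooth, non-negative, of unit integral and supported in $|x|\le a$.

\subsection{Glassy solutions and their stability}
\label{sec:defB}

Let $G=(1-\nabla^2)^{-1}$. Its kernel on $\RR^D$ is positive, radially decreasing and exponentially small at infinity. It has unit integral and an integrable gradient, and it is square integrable for $D\le3$. We denote the $L^2$ product and norm in dimension $D$ by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

By a \emph{solution} we mean a bounded real function with $\phi=z+\frac12G\phi^2$, where $z=Gh$. In a finite sample $z$ is almost surely continuous, and $v=\phi-z\ge0$ obeys
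\beq\label{veq}
(1-\nabla^2)v=\tfrac12(z+v)^2\ .
\eeq
A solution is \emph{stable} if the lowest eigenvalue of $H=1-\nabla^2-\phi$ is positive. The kernel of $H^{-1}$ is then positive. It is the response to the field, namely the thermal correlation function of~\cite{FJPUZ13} in our units. Its volume average is
\beq
G_{th}(p)=L^{-D}\int\de x\,\de y\;e^{-ip(x-y)}H^{-1}(x,y)\ ,
\eeq
and the Gaussian prediction is $G_{th}(p)=1/(1+p^2)$. If $\phi$ is stable and $\phi+w$ is another solution, then $Hw=w^2/2$, so that $w\ge0$. There is therefore at most one stable solution, which we call the glassy solution.

We will construct it by the standard method of supersolutions. Suppose that in a finite sample a continuous function $\bar v\ge0$ satisfies, in the sense of distributions,
\beq\label{super}
(1-\nabla^2)\bar v\ge\tfrac12(z+\bar v)^2+\kappa
\eeq
with a constant \emph{margin} $\kappa>0$. For $\Lambda\ge\sup|z|$, the map $v\mapsto(1+\Lambda-\nabla^2)^{-1}[\frac12(z+v)^2+\Lambda v]$ preserves the order of non-negative functions. Its iterates starting from zero increase and stay below $\bar v$, so they converge to a solution $0\le v\le\bar v$ of Eq.~\eqref{veq}. The difference $w=\bar v-v\ge0$ satisfies $Hw\ge w^2/2+\kappa\ge\kappa$. Projecting this inequality on the positive ground state of $H$ shows that the lowest eigenvalue is positive. Hence $\phi=z+v$ is the glassy solution, and applying $H^{-1}$ bounds the local susceptibility:
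\beq\label{chibound}
\chi(x)\equiv\int\de y\,H^{-1}(x,y)\le\frac{\sup\bar v}{\kappa}\ .
\eeq

\section{The cheapest field that destroys the glassy solution}
\label{sec:opt}

The Gaussian weight of a field is $\exp(-\|h\|^2/2\gamma)$. In this section we work in $\RR^D$, with $2\le D\le7$, and we find the infimum of the cost $\|h\|^2/2$ over all the fields for which Eq.~\eqref{eq} has no solution. In Sec.~\ref{sec:optA} we derive the basic identity. In Secs.~\ref{sec:optB} and~\ref{sec:optC} we construct a candidate field and show that the solution disappears just beyond it. In Secs.~\ref{sec:optD} and~\ref{sec:optE} we show that every cheaper field has a solution.

\subsection{Completing the square}
\label{sec:optA}

Set $d=D-2$, and let $\nabla_n^2=\partial_r^2+\frac{n-1}r\partial_r$ be the radial Laplacian in dimension $n$. With $T=r^{-1}\partial_r$ one has
\beq\label{T}
\nabla^2_{n+2}=\nabla_n^2+2T\ ,\qquad T\,\nabla_n^2=\nabla_{n+2}^2\,T\ .
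\eeq
For a function of $r$ we define the $d$-dimensional integral
\beq
\int_{(d)}f=\Omega_d\int_0^\infty\de r\,r^{d-1}f(r)\quad(d\ge1)\ ,\qquad \int_{(0)}f=f(0)\ ,
\eeq
where $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$.

Let $W$ be any potential with $W(0)=0$, and let $\phi$ be a radial profile with $\phi'$ locally Lipschitz and $\phi'(0)=0$. We compare the field equations in the two dimensions,
\beq
h=-\nabla_D^2\phi+W'(\phi)\ ,\qquad E=-\nabla_d^2\phi+W'(\phi)\ .
\eeq
Since $h=E-2\phi'/r$, we have
\beq
\frac{r^{d+1}}2\,(h^2-E^2)=-2r^d\phi'E+2r^{d-1}\phi'^2
=\frac{\de}{\de r}\Big[r^d\big(\phi'^2-2W\big)\Big]+d\,r^{d-1}\big(\phi'^2+2W\big)\ .
\eeq
We multiply by $\Omega_D$ and integrate. For $d\ge1$ we use $d\,\Omega_D=2\pi\Omega_d$, and for $d=0$ we keep the boundary term at the origin. For a rapidly decaying profile the result is
\beq\label{bog}
\frac12\|h\|^2=4\pi\int_{(d)}\Big[\frac12\phi'^2+W(\phi)\Big]+\frac12\|E\|^2\ .
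\eeq
If $\phi$ is defined on a ball of radius $R$ and vanishes on its boundary, the right hand side contains the additional term $\Omega_DR^d\phi'(R)^2\ge0$.

This is an identity of the Bogomolny type~\cite{Bo76}. It states that the cost of the field needed to sustain \emph{any} radial profile is at least $4\pi$ times the action of that profile in the pure theory in dimension $D-2$.

\subsection{The reduced instanton}
\label{sec:optB}

Let $u(r)$ be a positive decreasing solution, vanishing at infinity, of
\beq\label{u}
-\nabla_d^2u+u-\tfrac12u^2=0\ ,\qquad u'(0)=0\ .
\eeq
Write $|f|_3=(\int_{(d)}|f|^3)^{1/3}$ and $N=|u|_3$. For $1\le d\le5$ we use the following classical facts~\cite{GS}. The solution $u$ exists, is unique and smooth, has $u'<0$ for $r>0$, and decays exponentially with its derivatives. Moreover it minimizes $\int_{(d)}(f'^2+f^2)/|f|_3^2$. Equation~\eqref{u} gives $\int_{(d)}(u'^2+u^2)=N^3/2$, so that
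\beq\label{sob}
\int_{(d)}(f'^2+f^2)\ge\frac N2\,|f|_3^2\ .
\eeq
For $d=0$ a profile with the same smoothness, monotonicity and decay is constructed in Appendix~\ref{app:2D}. It has $N=u(0)=2$, and Eq.~\eqref{sob} is trivially true.

In all cases, the action $S[f]=\int_{(d)}[\frac12f'^2+U(f)]$ therefore satisfies
\beq\label{barrier}
|f|_3=N\quad\Longrightarrow\quad S[f]\ge\frac{N^3}4-\frac{N^3}6=\frac{N^3}{12}=S[u]\ .
\eeq

Following~\cite{MS06}, we now regard $u$ as a profile in dimension $D$. It solves Eq.~\eqref{eq} in the field
\beq\label{psi}
\psi=-2Tu=-2u'/r\ .
\eeq
Since $E=0$ for this profile, Eq.~\eqref{bog} gives the cost of the field:
\beq\label{I}
I_D\equiv\frac12\|\psi\|^2=4\pi S[u]=\frac\pi3N^3\ .
\eeq
Applying $T$ to Eq.~\eqref{u} and using Eq.~\eqref{T}, we find that $\psi$ is also a zero mode,
\beq\label{zero}
(1-\nabla^2-u)\,\psi=0\ .
\eeq
By the Harnack inequality and the interior gradient estimate for this equation, $\psi>0$ everywhere and $|\nabla\psi|\le C\psi$.

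In $D=2$ we have $N^3=8$. In $D=3$ the profile is $u=3\,\mathrm{sech}^2(r/2)$, and $N^3=288/5$. Hence
\beq\label{I23}
I_2=\frac{8\pi}3\ ,\qquad I_3=\frac{96\pi}5\ .
\eeq

\subsection{Fields without a solution}
\label{sec:optC}

To exclude solutions we use the test function method (see e.g.~\cite{BP85}). We multiply Eq.~\eqref{eq} by a smooth, rapidly decaying $f\ge0$, integrate by parts, and maximize over the value of $\phi$ at each point. If a solution exists, then
\beq\label{test}
\langle h,f\rangle=\int\Big[\phi\,(1-\nabla^2)f-\frac12f\phi^2\Big]\le Q[f]\equiv\int\frac{[(1-\nabla^2)f]^2}{2f}\ ,
\eeq
with the convention $0/0=0$. For $f=\psi$, Eq.~\eqref{zero} shows that the pointwise maximum is at $\phi=u$. Equality thus holds for $h=\psi$, and $Q[\psi]=\|\psi\|^2=2I_D$. It follows that the field $t\psi$ has no solution for any $t>1$.

We will also need a local version. Let $\psi_R=\zeta(x/R)^4\psi$, where $0\le\zeta\le1$ is smooth, compactly supported and equal to one near the origin. Using $|\nabla\psi|\le C\psi$, we have on the support of $\psi_R$
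\beq
\frac{(1-\nabla^2)\psi_R}{\sqrt{\psi_R}}=\big[\zeta(x/R)^2u+O(1/R)\big]\sqrt\psi\ .
\eeq
Since $\psi$ is integrable,
\beq\label{cut}
Q[\psi_R]\to2I_D\ ,\qquad\|\psi_R\|^2\to2I_D\qquad(R\to\infty)\ .
\eeq

\subsection{Existence of a solution for radial fields}
\label{sec:optD}

Let now $h\ge0$ be radial and non-increasing, with $\|h\|^2/2\le I_D$. For $D\ge4$ we also assume that $h$ is bounded. Then $(Gh)(0)$ is finite: it is at most $\|G\|\,\|h\|$ for $D\le3$, where $\|G\|$ is the $L^2$ norm of the kernel, and at most $\sup h$ otherwise. The idea is that, by Eqs.~\eqref{bog} and \eqref{barrier}, such a field is too weak to push the profile across the surface $|\phi|_3=N$.

We first work in a ball of radius $R$, with the truncated field $h_R=\min(h,R)$. Let $G_R$ be the inverse of $1-\nabla^2$ with Dirichlet conditions. It preserves the class of non-negative, radial, non-increasing functions. Indeed, for $w=G_Rf$ with $f$ smooth and in this class, $w\ge0$ and
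\beq
\Big[1-\nabla_D^2+\frac{D-1}{r^2}\Big]w'=f'\le0\ ,\qquad w'(0)=0\ ,\qquad w'(R)\le0\ .
\eeq
The maximum principle gives $w'\le0$, and the general case follows by approximation.

Let $\mathcal C$ be the closed convex set of continuous, non-negative, non-increasing profiles on $[0,R]$ with $|\phi|_3\le N$. Profiles are extended by zero outside the ball. For a constant $M$ to be fixed below, we define
\beq
P\phi=G_R\Big[\tfrac12\min(\phi,M)^2+h_R\Big]\ ,\qquad\tau(\phi)=\min\big(1,\,N/|P\phi|_3\big)\ .
\eeq
The map $\phi\mapsto\tau(\phi)P\phi$ is continuous in the uniform norm and sends $\mathcal C$ into itself. Its image is bounded in $C^1$, and hence relatively compact. By the Schauder theorem it has a fixed point, which satisfies
\beq
-\nabla^2\phi+W'(\phi)=\tau h_R\ ,\qquad W'(\phi)=\phi-\tfrac\tau2\min(\phi,M)^2\ ,\qquad\phi(R)=0\ .
\eeq
Note that $W\ge U$ for non-negative arguments. Because $\nabla^2\phi$ is bounded and radial, $\phi$ has the regularity required in Sec.~\ref{sec:optA}. If $\tau<1$, then $|\phi|_3=N$, and Eqs.~\eqref{bog} and \eqref{barrier} give
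\beq
I_D>\tfrac12\tau^2\|h_R\|^2\ge4\pi S[\phi]\ge I_D\ ,
\eeq
which is impossible. Therefore $\tau=1$.

Next we remove the truncations. For $d=0$ we already know that $\phi\le\phi(0)\le2$. For $d\ge1$, monotonicity and $|\phi|_3\le N$ imply $\phi(r)\le Cr^{-d/3}$, with $C$ depending only on $d$. Using $G_R\le G$ and splitting the integral at a radius $\rho$, we get
\beq
\phi(0)\le(Gh)(0)+\frac C2\,\phi(0)\int_{|x|<\rho}\de x\,G(x)\,|x|^{-d/3}+\frac{C^2}2\rho^{-2d/3}\ .
\eeq
Since $G(x)=O(|x|^{2-D})$, the integral converges for $d<6$, that is for $D<8$. We choose $\rho$ so that the coefficient of $\phi(0)$ on the right is at most $1/2$, and obtain
\beq\label{sup}
0\le\phi\le2\,(Gh)(0)+C_D\ ,
\eeq
with $C_D$ independent of $M$, $R$ and $h$. If $M$ exceeds this bound, the truncation of the nonlinearity has no effect.

Finally we let $R\to\infty$. The profiles are monotone and uniformly bounded, so a subsequence converges pointwise. The limit $\Phi$ obeys Eq.~\eqref{sup} and solves Eq.~\eqref{eq} on $\RR^D$ as a tempered distribution. Hence $\Phi=G(\Phi^2/2+h)$.

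\subsection{Existence of a solution for arbitrary fields}
\label{sec:optE}

We remove the assumptions of symmetry and positivity by a rearrangement comparison, in the spirit of~\cite{Ta76}. Let $f^\sharp$ be the symmetric decreasing rearrangement of $|f|$, which has the same $L^p$ norms as $f$. For $f\ge0$ and $F$ radial and non-increasing, we write $f\prec F$ if $\int_Bf^\sharp\le\int_BF$ for every centered ball $B$. These relations can be added, because $\int_Bf^\sharp$ is the supremum of the integrals of $f$ over sets with the volume of $B$.

Every radial non-increasing weight $w\ge0$ is a superposition of indicator functions of centered balls. Therefore $f\prec F$ implies $\int wf^\sharp\le\int wF$. This has two consequences:
\begin{itemize}
\item Taking first $w=1_Bf^\sharp$ and then $w=1_BF$, we get $f^2\prec F^2$.
\item For a set $A$ with the volume of $B$, the Riesz inequality~\cite{LL01} gives $\langle1_A,Gf\rangle\le\langle1_B,Gf^\sharp\rangle$. Taking $w=G1_B$, we get $Gf\prec GF$.
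\end{itemize}

Now let $h$ be any field with $\|h\|^2/2\le I_D$, bounded if $D\ge4$. Let $\Phi$ be the solution constructed above for $h^\sharp$. Consider the iterates $\phi_0=0$ and $\phi_{k+1}=G(\phi_k^2/2+|h|)$. By induction $\phi_k\prec\Phi$, and shrinking the ball $B$ gives $\sup\phi_k\le\Phi(0)$.

The tree expansion is defined by $\phi^{(1)}=Gh$ and $\phi^{(k)}=\frac12\sum_{j=1}^{k-1}G[\phi^{(j)}\phi^{(k-j)}]$. Each tree is bounded in absolute value by the same tree evaluated on $|h|$, and $\phi_k$ contains all those trees with at most $k$ leaves. Thus $\sum_k|\phi^{(k)}|\le\Phi(0)$, and the sum of the series is a solution.

Together with Sec.~\ref{sec:optC}, this proves our first result.

\emph{Let $2\le D\le7$, and let $h\in L^2(\RR^D)$, bounded if $D\ge4$. If $\|h\|^2/2\le I_D$, the tree expansion converges absolutely to a solution of Eq.~\eqref{eq}. This solution satisfies $|\phi|\le B_0$, where $B_0$ depends only on $D$ and, for $D\ge4$, on an upper bound for $|h|$. The constant $I_D$ is optimal, since $h=t\psi$ has no solution for $t>1$.}

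The restriction on the dimension is natural. If a fixed test function is shrunk to a radius $\rho$, the cost $Q[f]^2/(2\|f\|^2)$ of violating Eq.~\eqref{test} scales as $\rho^{D-8}$. For $D>8$ the infimum of the cost is therefore zero in the continuum, and its actual value is set by the cutoff.

\section{Ginzburg criterion}
\label{sec:ginz}

We now return to a random field in a finite sample, and consider the limit
\beq\label{limit}
\gamma\to0\ ,\qquad L\to\infty\ ,\qquad\gamma\ln L^D\to s\in[0,\infty]\ ,
\eeq
at fixed $K$. The result of Sec.~\ref{sec:opt} cannot be applied directly, because white noise has infinite norm and the sample contains exponentially many rare regions. We treat $s>I_D$ in Sec.~\ref{sec:gA} and $s<I_D$ in Secs.~\ref{sec:gB}--\ref{sec:gD}. The criterion is stated in Sec.~\ref{sec:gE}.

\subsection{Loss of the solution in large samples}
\label{sec:gA}

We place $n\ge cL^D$ translates of $\psi_R$ in the sample, with $c=c(R,a)>0$, keeping their supports more than $2a$ apart. The projections of $h$ on them are independent Gaussian variables. Their variance is $\gamma\nu_R^2$, where $\nu_R=\|\psi_R\|$ for $K=\delta$, and $\nu_R\to\|\psi_R\|$ when $a\to0$. Each projection violates Eq.~\eqref{test} with a probability $p$ such that
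\beq
\lim_{\gamma\to0}\gamma\ln p=-\frac{Q[\psi_R]^2}{2\nu_R^2}\ .
\eeq
By Eq.~\eqref{cut}, this is as close as we wish to $-I_D$ for large $R$ and small $a$. One violation excludes every solution, so
\beq\label{lower}
\mathrm{Prob}(\text{no solution})\ge1-(1-p)^n\ge1-e^{-np}\ .
\eeq
If $s>I_D$, we can choose $R$ and $a$ so that $np\to\infty$, and this probability tends to one.

\subsection{Local supersolutions}
\label{sec:gB}

Suppose now that $s<I_D$, and fix $\theta<1$ with $\theta^2I_D>s$. Given $\delta>0$, we call a ball of radius $R$ \emph{admissible} if there is a field $k_0$ on $\RR^D$ such that
\beq\label{adm}
\tfrac12\|k_0\|^2\le\theta^2I_D\ ,\qquad|z-Gk_0|\le\delta\ \text{ on the ball}\ .
\eeq
For $D\ge4$ we also require $\sup|k_0|\le\theta\|K\|\sqrt{2I_D}$.

To estimate the probability of this event we use the Gaussian isoperimetric inequality~\cite{Bo75}. If a set $\mathcal E$ of noise configurations has probability at least $1/2$, then, except with probability at most $e^{-\rho^2/2}$, the noise $\eta$ is the sum of an element of $\mathcal E$ and a function of $L^2$ norm at most $\rho$.

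We take for $\mathcal E$ the event that $|G(K*\eta)|\le M_R$ on the ball. The field $G(K*\eta)$ has bounded variance, and the variance of its increments is at most $C|x-y|^{1/2}$, uniformly in $L\ge1$. This follows from its Fourier series, whose coefficients have variance proportional to $|\hat K(p)|^2/(1+p^2)^2$. By Kolmogorov's continuity criterion, we can therefore choose $M_R$ independent of $L$ so that $\mathcal E$ has probability at least $1/2$.

With $\rho^2=2\theta^2I_D/\gamma$, we obtain $z=G(K*k)+z_1$, where $k$ is periodic with $\|k\|^2/2\le\theta^2I_D$ on one cell, and $|z_1|\le M_R\sqrt\gamma$ on the ball. Let $k_0$ be the restriction of $K*k$ to the cell centered on the ball. It satisfies the required norm bounds by Young's inequality. The other cells contribute to $G(K*k)$ an amount that vanishes uniformly on the ball as $L\to\infty$, by the Cauchy-Schwarz inequality and the exponential decay of $G$. Hence, for fixed $R$ and $\delta$, and far enough along the limit \eqref{limit},
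\beq\label{padm}
\mathrm{Prob}(\text{a given ball is not admissible})\le e^{-\theta^2I_D/\gamma}\ .
\eeq

On an admissible ball we apply the result of Sec.~\ref{sec:optE} to the field $k_0/\theta$. We obtain a solution $\phi_0$ with $|\phi_0|\le B_0$, where $B_0$ depends only on $D$ and $K$. Define
\beq
\bar v_0=\tfrac\theta2\,G\phi_0^2+1-\theta\ ,\qquad\text{so that}\qquad Gk_0+\bar v_0=\theta\phi_0+1-\theta\ .
\eeq
By convexity of the square,
\beq
(1-\nabla^2)\bar v_0=\frac\theta2\phi_0^2+1-\theta\ge\frac12\,(Gk_0+\bar v_0)^2+\frac{1-\theta}2\ .
\eeq
We fix $\delta$ so that $\delta(B_0+1)+\delta^2/2\le(1-\theta)/4$. Then $\bar v_0$ satisfies Eq.~\eqref{super} on the ball, with margin $\kappa=(1-\theta)/4$. Since $G$ and $\nabla G$ are integrable,
\beq\label{C1}
\bar v_0+|\nabla\bar v_0|\le C_1\ .
\eeq
It is essential that neither $\kappa$ nor $C_1$ depends on $R$.

\subsection{From local to global solutions}
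\label{sec:gC}

We cover the sample with $O(L^D/R^D)$ balls of radius $R\ge1$, with bounded overlap. We choose a smooth partition of unity $\zeta_j\ge0$ subordinate to this cover, with $\sum_j(|\nabla\zeta_j|+|\nabla^2\zeta_j|)\le C/R$. Suppose that all the balls are admissible, with local supersolutions $\bar v_j$, and set $\bar v=\sum_j\zeta_j\bar v_j$. Convexity and Eq.~\eqref{C1} give
\beq\label{glue}
\begin{split}
(1-\nabla^2)\bar v&=\sum_j\zeta_j(1-\nabla^2)\bar v_j-\sum_j\big(2\nabla\zeta_j\cdot\nabla\bar v_j+\bar v_j\nabla^2\zeta_j\big)\\
&\ge\frac12(z+\bar v)^2+\kappa-\frac{2CC_1}R\ .
\end{split}
\eeq
We fix $R$ so large that $2CC_1/R\le\kappa/2$. By Sec.~\ref{sec:defB} the glassy solution then exists, and $\chi(x)\le\chi_{\max}\equiv2C_1/\kappa$ everywhere. By Eq.~\eqref{padm}, this construction fails with probability at most
\beq\label{upper}
C\,L^De^{-\theta^2I_D/\gamma}\ ,
\eeq
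which tends to zero.

\subsection{The thermal correlation function}
\label{sec:gD}

It remains to check that the rare regions do not affect volume averages. Fix $0<b\le\min(1/4,2\kappa)$, and call a ball \emph{quiet} if $|z|\le b$ on it. On a quiet ball the constant $\bar v_j=b$ satisfies Eq.~\eqref{super} with margin $b/2$. We repeat the construction \eqref{glue} with a radius $R=R(b)$ adapted to this margin, using the constant on quiet balls and the previous supersolution on the others. By uniqueness, the stable solution obtained is the same.

Each ball is quiet with probability tending to one. The fraction of the volume covered by the other balls therefore vanishes in probability, and the volume average of $v$ is at most $b+o(1)$. The average of $|z|$ is of order $\sqrt\gamma$, and $b$ is arbitrary. Hence $L^{-D}\int|\phi|\to0$ in probability.

Finally, we use $H^{-1}=G+G\phi H^{-1}$, together with $|H^{-1}e^{ipx}|\le\chi(x)$, which follows from the positivity of the kernel. For every wave vector $p$ of the sample,
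\beq
\big|(1+p^2)\,G_{th}(p)-1\big|\le\chi_{\max}\,L^{-D}\int\de x\,|\phi(x)|\ ,
\eeq
and the right hand side tends to zero.

\subsection{The criterion}
\label{sec:gE}

We have proved the following statements, for $2\le D\le7$ and in the limit \eqref{limit}.
\begin{itemize}
\item \emph{If $s<I_D$, the glassy solution exists with probability tending to one, and its local susceptibility is bounded by a constant throughout the sample. In probability, the volume average of $|\phi|$ tends to zero and $(1+p^2)G_{th}(p)\to1$ uniformly in $p$.}
\item \emph{If $s>I_D$, with probability tending to one there is no solution, stable or unstable. For $D\ge4$ this holds whenever the cutoff length $a$ is smaller than some $a_0(s)>0$.}
\end{itemize}
For $D=2,3$ and $s<I_D$, we can also let $R\to\infty$ in Eq.~\eqref{lower} and $\theta\to1$ in Eq.~\eqref{upper}. The two bounds then match:
\beq\label{rate}
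\gamma\ln\mathrm{Prob}(\text{no solution})\to s-I_D\ .
\eeq

By Eq.~\eqref{Gi}, the condition $s<I_D$ is the criterion \eqref{main}, with
\beq
c_D=\frac{\Gamma(4-D/2)}{4(4\pi)^{D/2}}\,\frac{\pi N^3}3\ ,
\eeq
where $N/2$ is the optimal constant in Eq.~\eqref{sob}. Equation~\eqref{I23} gives $c_2=1/3$ and $c_3=9/20$.

The criterion also locates the point at which a given sample loses its glassy solution. In terms of $\varphi+m^2/g$, a change of $\epsilon$ in Eq.~\eqref{phys} is a uniform shift of the random field, and a solution at one value of $\epsilon$ provides a supersolution at every larger value. Each sample therefore has a single threshold $\epsilon_c$. We apply the two statements above at a fixed relative distance on either side of $s=I_D$, and let $V\to\infty$ at fixed $g$ and $\Delta$. This gives
\beq\label{shift}
\epsilon_c\simeq\xi_0^4\Big[3\,\Gi\,\ln\frac V{\xi_0^2}\Big]^{2/3}\quad(D=2)\ ,\qquad
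\epsilon_c\simeq\xi_0^4\Big[\frac{20}9\,\Gi\,\ln\frac V{\xi_0^3}\Big]^{4/5}\quad(D=3)\ ,
\eeq
where the ratio of the two sides tends to one in probability.

\section{Explicit calculations in three dimensions}
\label{sec:3D}

Equation~\eqref{rate} fixes the density $n$ of unstable regions up to factors that are not exponential in $1/\gamma$. We now compute these factors in $D=3$. From here on we use the Gaussian expansion around a saddle point and the dilute gas approximation, as in nucleation theory~\cite{La67}. The ingredients are the following:
\begin{itemize}
\item the profile $u=3\,\mathrm{sech}^2(r/2)$ and the optimal field $\psi=6\,\mathrm{sech}^2(r/2)\tanh(r/2)/r$;
\item the cost $I=I_3=96\pi/5$ and the norm $\beta=\|\psi\|=\sqrt{2I}$;
\item the operator $H=1-\nabla^2-u$ on $\RR^3$, whose ground state $e=\psi/\beta$ has eigenvalue zero, by Eq.~\eqref{zero}.
\end{itemize}
Below, $H^{-1}$ acts on the orthogonal complement of $e$.

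\subsection{Expansion around the optimal field}

The probability of an instability depends on the curvature of the boundary of the set of fields that admit a solution, as is usual for Gaussian tails~\cite{Br84}. We write $h=\psi+te+k$ with $k\perp e$, and $\phi=u+\delta\phi$. Equation~\eqref{eq} becomes $H\delta\phi-\delta\phi^2/2=te+k$. To leading order $\delta\phi=ce+H^{-1}k$, and the projection on $e$ gives
\beq\label{fold}
t=-\frac1{2\beta}\int\psi\,(ce+H^{-1}k)^2\ .
\eeq
There is no real solution for $c$ when $t>-\langle k,Ak\rangle/(2\beta)$, where the operator $A$ is defined on $e^\perp$ by
\beq\label{A}
\langle k,Ak\rangle=\min_c\int\psi\,(ce+H^{-1}k)^2\ .
\eeq

The integral of the Gaussian weight over these values of $t$ is, to leading order,
\beq
\frac1\beta\sqrt{\frac\gamma{2\pi}}\;e^{-I/\gamma}\,e^{\langle k,Ak\rangle/2\gamma}\ .
\eeq
The average over $k$ then produces $\det(1-A)^{-1/2}$. This needs no renormalization, because $A$ has a finite trace in $D=3$.

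Differentiating the equations for $u$ and $\psi$ gives $H\partial_iu=\partial_i\psi$ and $H\partial_i\psi=\psi\,\partial_iu$. Hence $A\,\partial_i\psi=\partial_i\psi$. These three modes are translations, and we replace them by an integral over the center of the instanton. The probability per unit volume is
\beq\label{n1}
n=\frac1\beta\sqrt{\frac\gamma{2\pi}}\left(\frac{\|\partial_1\psi\|^2}{2\pi\gamma}\right)^{3/2}\big[{\det}'(1-A)\big]^{-1/2}\,e^{-I/\gamma}\ ,
\eeq
where the prime indicates that the translations are omitted.

\subsection{The fluctuation determinant}

We regularize the zero mode by a shift $\omega>0$ and consider
\beq
\mathcal D(\omega)=\det\big[1-(H+\omega)^{-1}\psi\,(H+\omega)^{-1}\big]\ .
\eeq
On functions of the form $r^lf(r)Y_{lm}$, the operator $H+\omega$ acts on $f$ as $L_j=-\nabla_j^2+1+\omega-u$, with $j=3+2l$. Equation~\eqref{T} gives $L_{j\pm2}=L_j\mp2T$ and $TL_j=L_{j+2}T-(Tu)$. Therefore
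\beq\label{fact}
L_{j+2}L_{j-2}=L_j^2-2TL_j+2L_{j+2}T=L_j^2+2\,(Tu)=L_j^2-\psi\ .
\eeq
The fourth order fluctuation operator thus factorizes in every angular sector. For $l=0$ this is the linearized form of an identity used in~\cite{MS06}.

We evaluate the determinants by the Gel'fand-Yaglom method~\cite{GY}. The determinant $J_j$ of $L_j$, relative to the free operator with $u=0$, is the ratio at $r\to\infty$ of the two regular solutions normalized to one at the origin. For $L_j^2-\psi$ the corresponding quantity is the determinant of the matrix that connects the regular solutions to the free ones at large $r$.

By Eq.~\eqref{fact}, a basis of regular solutions is given by
\beq
L_{j-2}f_1=0\ ,\qquad L_{j-2}f_2=f_3\ ,\qquad L_{j+2}f_3=0\ ,
\eeq
with $f_1(0)=f_3(0)=1$ and $f_2(0)=0$. The initial data $(f,L_jf)$ of $f_1$ and $f_2$ at the origin have determinant $j/(j-2)$, as in the free case. At large $r$ the connection matrix is triangular, with diagonal entries $J_{j-2}$ and $J_{j+2}$. Consequently
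\beq
\mathcal D(\omega)=\prod_{l\ge0}\left(\frac{J_{2l+1}\,J_{2l+5}}{J_{2l+3}^2}\right)^{2l+1}\ .
\eeq

This product telescopes. Its logarithm, truncated at $l=M$, is
\beq
\ln J_1+\ln J_3+(2M+1)\ln J_{2M+5}-(2M+3)\ln J_{2M+3}\ .
\eeq
The Born expansion gives $\ln J_j=-j^{-1}\int_0^\infty\de r\,ru+O(j^{-2})$, so the last two terms cancel as $M\to\infty$. Now $J_1$ and $J_3$ are the determinants of the even and odd sectors of the one-dimensional operator $-\partial_x^2+1+\omega-3\,\mathrm{sech}^2(x/2)$. This is the reflectionless P\"oschl-Teller operator with three bound states, whose determinant is known~\cite{GY}. We obtain
\beq\label{D}
\mathcal D(\omega)=J_1J_3=\frac{(\nu-1)(\nu-2)(\nu-3)}{(\nu+1)(\nu+2)(\nu+3)}\ ,\qquad\nu=2\sqrt{1+\omega}\ .
\eeq

As a check, the direct three-dimensional expansion at large $\omega$ reads
\beq
\ln\mathcal D=-\frac{\int\psi}{4\pi\nu}-\frac{\int\psi u}{2\pi\nu^3}+\dots
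\eeq
Since $\int\psi=\int\psi u=48\pi$, this is $-12/\nu-24/\nu^3+\dots$, in agreement with Eq.~\eqref{D}.

We now let $\omega\to0$, where $\mathcal D\simeq-\omega/60$. The direction $e$ contributes a factor $-\langle e,\psi e\rangle/\omega^2$, and its Schur complement tends to $1-A$, by Eq.~\eqref{A}. By first order perturbation theory, each translation mode contributes the eigenvalue
\beq
2\omega\,\frac{\langle\partial_1\psi,H^{-1}\partial_1\psi\rangle}{\|\partial_1\psi\|^2}=\frac{\omega I}{\|\partial_1\psi\|^2}\ ,
\eeq
where we used $H^{-1}\partial_1\psi=\partial_1u=-x_1\psi/2$ and integrated by parts. Comparing the coefficients of $\omega$, and using $\langle e,\psi e\rangle=\int\psi^3/(2I)$, we find
\beq\label{det}
{\det}'(1-A)=\frac{\|\partial_1\psi\|^6}{30\,I^2\int\psi^3}\ .
\eeq

\subsection{The density of unstable regions}

Inserting Eq.~\eqref{det} in Eq.~\eqref{n1}, the norm of the translation modes cancels, and
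\beq\label{n2}
n=\frac{\sqrt{60\,I\int\psi^3}}{8\pi^2\gamma}\;e^{-I/\gamma}\ .
\eeq
The remaining integral is $\int\psi^3=864\pi Z$, where $Z$ is computed in Appendix~\ref{app:Z}:
\beq\label{Z}
Z=\int_0^\infty\frac{\de y}y\,\mathrm{sech}^6y\,\tanh^3y=\frac{4\zeta(3)}{9\pi^2}+\frac{31\zeta(5)}{5\pi^4}-\frac{511\zeta(9)}{\pi^8}\approx0.0662\ .
\eeq

The normalization of Eq.~\eqref{n2} can be tested against dimensional reduction. At a distance $t'$ beyond the boundary, Eq.~\eqref{fold} has complex solutions with $|\mathrm{Im}\,c|=(2\beta^3t'/\int\psi^3)^{1/2}$. The variable $\beta t'/\gamma$ is exponentially distributed with unit mean. The analytically continued order parameter thus acquires the imaginary part
\beq
|\mathrm{Im}\,\overline\phi|=n\,\sqrt{\frac{\pi\gamma}{2\int\psi^3}}\,\int\psi=6\sqrt{\frac{60\,I}{2\pi\gamma}}\;e^{-I/\gamma}\ .
\eeq
In the one-dimensional pure theory with weight $e^{-4\pi S/\gamma}$, Langer's formula~\cite{La67} gives $\frac12\sqrt{60I/(2\pi\gamma)}\,e^{-I/\gamma}\int_{(1)}u$ for the same quantity. Since $\int_{(1)}u=12$, the two results coincide. The density $n$ itself is not a quantity of the reduced theory: it has a different power of $\gamma$, and it contains $\int\psi^3$.

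\subsection{Summary of the results in physical units}

Restoring the unit of length, the density of unstable regions at large $Y$ is
\beq\label{final}
n\,\xi^3\simeq\mathcal A\,Y\,e^{-Y}\ ,\qquad\mathcal A=\frac{15\sqrt{3Z}}{4\pi^2}\approx0.169\ .
\eeq
By Eqs.~\eqref{Gi} and \eqref{SBR}, the variable $Y=I/\gamma$ can be written with either the replica or the SBR couplings:
\beq
Y=\frac9{20\,\Gi\,\xi^5}=\frac{96\sqrt2\,\pi}5\,\frac{\alpha^{3/2}\sigma^{5/4}}{(1-\lambda)^{3/4}\,\Delta\sigma^2}\ .
\eeq
In the dilute gas approximation a sample has a glassy solution with probability $e^{-nV}$. The threshold $\epsilon_c$ therefore has a Gumbel distribution, with relative width $4/(5Y)$, located where $nV=1$.

Here $\xi$ is the mean field length, and this choice matters for the prefactor. Expanding $H^{-1}$ to second order in $\phi$ gives the renormalized mass
\beq\label{mR}
\frac{m_R^2}{m^2}\simeq1-\gamma\int\frac{\de^3q}{(2\pi)^3}\left[\frac1{2(1+q^2)^2}+\frac1{(1+q^2)^3}\right]=1-\frac{3\gamma}{32\pi}=1-\frac9{5Y}\ .
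\eeq
(In~\cite{FJPUZ13} the first term is absorbed in a counterterm, and the second is written with an additional factor $1/2$. This has no effect here, since $\Gi$ enters only through the definition \eqref{Gi}.) If $Y_R$ is defined with $1/m_R$ in place of $\xi$, then $Y=Y_R+9/2+O(1/Y_R)$. The constant $c_3$ is unchanged, while $\mathcal A$ is replaced by $\mathcal Ae^{-9/2}$.

Equation~\eqref{mR} also measures the difference between the two criteria. For $V/\xi^3=10^{20}$, the condition $nV=1$ gives $Y\approx48$. The glassy solution then disappears at $\Gi\,\xi^5\approx0.009$, where the one-loop correction to the squared mass is below $4\%$.

\section{Conclusions}

We have turned the one-loop Ginzburg criterion of the dynamical glass transition into a sharp condition. At weak coupling, the Gaussian thermal correlation function is correct as long as $\Gi\,\xi^{8-D}\ln(V/\xi^D)<c_D$, and beyond this point the stochastic equation has no solution. The loss of the solution is not announced by any anomaly of the volume-averaged susceptibility at a finite relative distance from the threshold. The constant $c_D$ follows from Eq.~\eqref{bog}, which makes dimensional reduction an exact inequality in a theory whose potential is unbounded below. In three dimensions the same structure gives the fluctuation determinant in closed form.

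These results concern the effective equation \eqref{phys}, and they share its domain of validity. Thermal loops and higher order vertices are expected, by power counting, to change $Y$ by a relative amount of order $\sqrt\epsilon$. The threshold is thus physically meaningful when $\epsilon_c$ is small, and the prefactor when $Y\sqrt\epsilon$ is small too. With the Hypernetted Chain values tabulated in~\cite{FJPUZ13}, $0.007\lesssim\Gi\lesssim0.064$, the value $Y=10$ corresponds to $\xi$ between $0.9$ and $1.5$ particle diameters. For those potentials our formulae are only indicative. A quantitative test should use models with a tunable interaction range, or a numerical solution of the SBR equations.

Two questions remain open. The first is to bound the remainder in Eq.~\eqref{final} rigorously. The second is to follow an unstable region after it has left the plateau, which involves the full dynamics and possibly the depinning phenomena discussed in~\cite{MS06,NBT16}. The shape and the density of these regions, obtained here, provide the starting point for such a computation of the $\alpha$ relaxation time.

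\appendix

\section{The reduced instanton in two dimensions}
\label{app:2D}

For $d=0$, and in the variable $y=r^2$, Eq.~\eqref{u} reads
\beq\label{ode0}
4y\,u_{yy}=U'(u)=\tfrac12u(2-u)\ .
\eeq
Setting $u=2-r^2w$, it becomes $\nabla_4^2w=-w+r^2w^2/2$. This is a regular radial initial value problem, with a smooth solution that depends continuously on $w(0)=b>0$. Initially $u$ decreases from the value $2$. We define two disjoint sets of values of $b$:
\begin{itemize}
\item $b\in\mathcal B_1$ if $u'$ returns to zero while $0<u<2$;
\item $b\in\mathcal B_2$ if $u$ reaches zero while $u'<0$.
\end{itemize}
The first set is open because $u''=U'(u)>0$ at the turning point. The second is open because the crossing is transverse.

Neither set is empty. For $b\to0$, $w/b$ tends to $2\mathrm J_1(r)/r$ and $u'/b$ tends to $-2r\mathrm J_0(r)$, where $\mathrm J_0$ and $\mathrm J_1$ are Bessel functions. The latter limit changes sign, so small values of $b$ belong to $\mathcal B_1$. On the other hand, as long as $0\le u\le2$ the function $u$ is convex in $y$, so that $U'(u)\le2-u\le by$ and $u_{yy}\le b/4$. It follows that $u_y<0$ for $y<4$ and $u\le2-by+by^2/8$. Hence every $b>1$ belongs to $\mathcal B_2$.

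Since the half line is connected, some $b$ belongs to neither set. The functions $u$ and $u'$ cannot vanish together, by uniqueness, so the corresponding solution is positive and strictly decreasing for all $r>0$. Its limit is zero, because otherwise Eq.~\eqref{ode0} would make $u_y$ grow like $\ln y$. At large $r$, the maximum principle with the comparison function $Ce^{-r/2}$ gives exponential decay. The derivatives decay exponentially too, since $u_y=-\int_y^\infty\de y'\,U'(u)/(4y')$.

\section{Computation of the integral $Z$}
\label{app:Z}

Let $X=\mathrm{sech}^2y$. From $(X^j)'=-2jX^j\tanh y$ we have
\beq
Z=-\int_0^\infty\frac{\de y}y\,\frac{\de}{\de y}\left(\frac{X^3}6-\frac{X^4}8\right)\ .
\eeq
The powers of $X$ are obtained from
\beq
X=\int_0^\infty\de k\,\frac{k\cos ky}{\sinh(\pi k/2)}\ ,\qquad X^{j+1}=\frac{(4j^2-\partial_y^2)X^j}{2j(2j+1)}\ .
\eeq
Thus $X^3/6-X^4/8$ has the same representation as $X$, with the additional factor $(k^2+4)(k^2+16)(20-k^2)/8!$. Using $\int_0^\infty\de y\,\sin(ky)/y=\pi/2$, we get
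\beq
Z=\frac\pi{2\cdot8!}\int_0^\infty\de k\,\frac{1280\,k^2+336\,k^4-k^8}{\sinh(\pi k/2)}\ .
\eeq
Expanding the denominator in exponentials gives
\beq
\frac\pi2\int_0^\infty\frac{k^{2j}\,\de k}{\sinh(\pi k/2)}=(2j)!\,\big(2^{2j+1}-1\big)\frac{\zeta(2j+1)}{\pi^{2j}}\ ,
\eeq
and Eq.~\eqref{Z} follows.

\end{document}
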